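\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,float}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\ALG}{ALG}
\DeclareMathOperator{\GF}{GF}
\newcommand{\cM}{\mathcal M}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\title{A Dichotomy for Matroid Interdiction in Minor-Closed Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
Rank interdiction asks for a set of matroid elements, of bounded total cost,
whose deletion lowers the rank as much as possible. On graphic matroids it is
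the two-weight case of minimum spanning tree interdiction, and its
cost-minimization form is minimum $k$-cut. For every finite field, we determine
which minor-closed classes of representable matroids admit constant-factor
approximations for these problems. If the class omits some cographic matroid,
both problems have deterministic constant-factor approximations, and so does
minimum-weight basis interdiction with a bounded number of distinct weights. If
the class contains every cographic matroid, none of the three does, assuming the
Small Set Expansion Hypothesis and $\mathsf{NP}\not\subseteq\mathsf{BPP}$. The
same line separates, unconditionally, the classes in which an analogue of the
Tutte--Nash-Williams tree-packing theorem holds. As a consequence, the girth of
a matroid can be computed in polynomial time in every such class that omits a
graphic matroid. This proves a conjecture of Geelen, Gerards, and Whittle for
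those classes. The algorithms need only a rank oracle, and the proofs do not use
the matroid minors structure theorem.
\end{abstract}

\section{Introduction}

Attacks on the connectivity of a graph can be approximated well. The reason
goes back to an elementary fact: each edge has two ends, so some vertex can be
cut off at no more than twice the average cost per vertex. The same attack makes
sense for any linear system, where the adversary removes columns in order to
lower the rank. There are no vertices in this setting, and in general no
approximation is possible. This paper asks where the tractable cases end.

Formally, let $M$ be a matroid of rank $r$ on a set $E$ of $m$ elements, with
positive deletion costs $c_e$. The \emph{rank drop} of $R\subseteq E$ is
$d(R)=r(E)-r(E\setminus R)$. We study three problems.
\begin{itemize}
\item \emph{Rank interdiction}: given a budget $B$, maximize $d(R)$ subject to
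$c(R)\le B$.
\item \emph{Rank reduction}: given $k\le r$, minimize $c(R)$ subject to
$d(R)\ge k$.
\item \emph{Basis interdiction}: given $B$ and weights $w_e\ge0$, maximize
$F(R)$ subject to $c(R)\le B$. Here $F(R)$ is the minimum weight of a basis of
$M$ disjoint from $R$, or $+\infty$ if there is none.
\end{itemize}
For graphic matroids these are budgeted graph disconnection, minimum $k$-cut,
and minimum spanning tree (MST) interdiction.

The graphic case is now well understood. The first two problems have
$2$-approximations~\cite{EKLN07,SV95}. For the third, Luo, Wang, Wang, and
Yu~\cite{LWWY26} improved the factors $14$~\cite{Zen15} and $4$~\cite{LS17} to
$2+\epsilon$. The constant $2$ is optimal under the Small Set Expansion
Hypothesis (SSEH)~\cite{Man18,LWWY26}. For binary matroids, by contrast, it is
NP-hard to decide whether the budget can lower the rank at all~\cite{Var97}.

\subsection{Our results}

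We consider minor-closed classes that omit some uniform matroid
$U_{\ell-2,\ell}$ of corank two. Every minor-closed class of matroids
representable over a fixed finite field has this property. Our main theorem
shows that the cographic matroids are the only obstruction to a constant factor.

\begin{theorem}
\label{thm:main}
Let $\cM$ be a minor-closed class of matroids that omits $U_{\ell-2,\ell}$ for
some $\ell$.
\begin{enumerate}[label=(\alph*)]
\item Suppose $\cM$ omits some cographic matroid. Then there is a constant
$\rho$ such that, on $\cM$, deterministic polynomial-time algorithms achieve
ratio $\rho$ for rank reduction, $2\rho$ for rank interdiction, and
$2\rho\min\{L,1+\ln r\}$ for basis interdiction with $L\ge1$ distinct positive
weights. They never exceed the budget.
\item Suppose $\cM$ contains every cographic matroid. Assuming SSEH and
$\mathsf{NP}\not\subseteq\mathsf{BPP}$, none of the three problems has a
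polynomial-time constant-factor approximation on $\cM$. For basis interdiction
this holds with weights in $\{0,1\}$.
\end{enumerate}
\end{theorem}

The classification is thus complete for the two rank problems, and for basis
interdiction with any fixed number of weights. With unrestricted weights we
obtain only a logarithmic ratio in part~(a). The constant $\rho$ is large, and
we do not improve any ratio for graphs.

The algorithms rest on an unconditional structural theorem. Its last condition
is the analogue of the theorem of Tutte and Nash-Williams that every
$2k$-edge-connected graph has $k$ disjoint spanning trees.

\begin{theorem}
\label{thm:structure}
Let $\cM$ be a minor-closed class that omits $U_{\ell-2,\ell}$ for some $\ell$.
The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\cM$ omits some cographic matroid.
\item For some $\rho$, every $M\in\cM$ of rank $r\ge1$, with any positive costs,
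has a cocircuit of cost at most $\rho\,c(E)/r$.
\item For some $\rho$ and all $k$, every $M\in\cM$ whose cocircuits all have at
least $\rho k$ elements has $k$ disjoint bases.
\end{enumerate}
\end{theorem}

Geelen, Gerards, and Whittle~\cite{GGW15} conjectured that the girth can be
computed in polynomial time in every proper minor-closed class of binary
matroids. The girth is the size of a smallest circuit, or equivalently the
minimum distance of the associated code. We prove the conjecture for all classes
that omit a graphic matroid, and we allow costs and any finite field.

\begin{theorem}
\label{thm:girth}
Let $\mathcal N$ be a minor-closed class that omits some graphic matroid and
some $U_{2,\ell}$. For $\alpha\ge1$ and a matroid in $\mathcal N$ with positive
costs, all circuits of cost at most $\alpha$ times the minimum can be listed
deterministically in $m^{O(\alpha)}$ time, up to a polynomial factor in the
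input size.
\end{theorem}

For the remaining proper classes we give an exact algorithm with running time
$m^{O(\sqrt r)}$, where $r$ is the dimension of the code
(Corollary~\ref{cor:quadratic}).

\subsection{Algorithm overview and main ideas}

\paragraph{A substitute for vertices.}
If $\cM$ omits a cographic matroid, the duals of its members have only linearly
many points in terms of their rank~\cite{GW03}. We turn this count into a cheap
cocircuit. Fix a basis $T$ and keep a small random sample of the other elements.
By the linear bound, the elements of $T$ fall into few series classes. If all
cocircuits were expensive, each sampled element would split these classes
substantially. Every split corresponds to a line with at least three points in a
minor of the dual. We show that there are only linearly many such lines, which
gives a contradiction. The resulting cocircuit meets $T$ in at most two
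elements, so it is easy to find.

\paragraph{From cheap cocircuits to interdiction.}
We contract the matroid to its part with the least cost per unit of rank, delete
a cheap cocircuit of that part, and repeat. This suffices unless the optimal
rank drop is smaller than $\rho$. In that case the budget may allow just one
deletion, and we need an exactly minimum cocircuit. We find it from a packing of
bases, one of which meets it in a bounded number of elements.

\paragraph{Why cographic matroids are hard.}
In a cographic matroid, the rank drop of an edge set is its number of
independent cycles. From a small-set expansion instance we sample a graph of
constant expected degree. A nonexpanding set yields a small subgraph with
linearly many independent cycles. If all small sets expand, every subgraph of
comparable size is close to a forest. A union bound over vertex sets is too weak
to prove this, so we take the union bound over spanning forests.

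\subsection{Related work}

Frederickson and Solis-Oba~\cite{FS99} gave the first approximation for MST
interdiction. Ostrovsky, Rabani, and Siman Tov~\cite{ORT25} treat the increase
in tree weight and the cost of reaching a target. Joret and Vetta~\cite{JV15}
studied rank reduction and showed that for transversal matroids it is
essentially as hard as densest $k$-subgraph. Weninger and Fukasawa~\cite{WF24}
developed exact methods for basis interdiction. We know of no earlier
classification of these problems by excluded minors.

The closest structural work is that of Davies, Hatzel, Knauer, McCarty, and
Ueckerdt~\cite{DHKMU25}. They combined the linear density theorem with
Haussler's packing lemma~\cite{Hau95} to show that a cosimple
$\GF(q)$-representable matroid of large girth has an $M(K_h)$ or $M^*(K_h)$
minor. We take that combination from them. Over a finite field it also yields
Theorem~\ref{thm:light} below. Our proof follows the leave-one-out argument of
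Haussler and Chazelle (see~\cite{Mat99}), but it replaces the use of VC-dimension
by a count of lines and therefore needs no representation.

Geelen and Kapadia~\cite{GK18} gave randomized algorithms for the girth and
cogirth of low-rank perturbations of graphic matroids. Gurjar and
Vishnoi~\cite{GV19} bounded the number of near-minimum circuits of regular
matroids. Finding cuts from a tree packing is the method of Karger~\cite{Kar00},
developed further in~\cite{CQX20,LWWY26}. Our greedy analysis is the matroid form
of an induction used for $k$-cut in~\cite{XCY11,BFH19}.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:light} proves
Theorem~\ref{thm:structure}, and Section~\ref{sec:algorithms} gives the
algorithms. Section~\ref{sec:consequences} treats hardness and minimum distance.
The appendices contain the analysis of the reduction and the bound for the
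remaining proper classes.

\section{Preliminaries}
\label{sec:prelim}

Algorithms access the matroid through a rank oracle, and all numbers are
rational. The hardness result holds for matroids given by a graph or a matrix.
The cocircuits of $M$ are the circuits of its dual $M^*$, and also the
complements of its hyperplanes. Deleting a cocircuit lowers the rank by exactly
one. Every cocircuit of a contraction $M/A$ is a cocircuit of $M$.

A \emph{point} is a parallel class of nonloops, and we identify a nonloop with
its point. A \emph{line} is a flat of rank two. It is \emph{long} if it has at
least three points. For an integer $\gamma\ge1$, a matroid is
\emph{$\gamma$-sparse} if each of its minors $N$ has at most $\gamma\,r(N)$
points. We use two parts of the growth rate theorem.

\begin{theorem}[\cite{GW03,GKW09}]
\label{thm:growth}
Let $\mathcal N$ be a minor-closed class that omits $U_{2,\ell}$ for some $\ell$.
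\begin{enumerate}[label=(\alph*)]
\item If $\mathcal N$ omits some graphic matroid, then for some $\gamma$ all its
members are $\gamma$-sparse.
\item If $\mathcal N$ omits some $\GF(q)$-representable matroid for every prime
power $q$, then for some $\gamma$ every $N\in\mathcal N$ has at most
$\gamma\,r(N)^2$ points.
\end{enumerate}
\end{theorem}

\subsection{Strength and base packing}

The \emph{strength} of a matroid of positive rank is
\begin{equation}
\label{eq:strength}
\tau=\min_{A\subseteq E:\ r(A)<r}\frac{c(E\setminus A)}{r-r(A)}.
\end{equation}
A minimizer can be found in polynomial time by Newton's method, since
$c(E\setminus A)+\lambda r(A)$ is submodular for
$\lambda\ge0$~\cite{Cun85,IFF01}.

\begin{theorem}[Edmonds~\cite{Edm65}; see~\cite{Sch03}]
\label{thm:edmonds}
A matroid has $k$ disjoint bases if and only if $|E\setminus A|\ge k(r-r(A))$
for every $A\subseteq E$. If they exist, they can be found in polynomial time.
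\end{theorem}

\subsection{Cocircuits close to a basis}

\begin{lemma}
\label{lem:list}
Given a basis $T$ and $j\ge1$, all cocircuits $C$ with $|C\cap T|\le j$ can be
listed in $m^{O(j)}$ time.
\end{lemma}

\begin{proof}
The hyperplane $E\setminus C$ contains the independent set $T\setminus C$. It is
therefore spanned by $T\setminus C$ and $|C\cap T|-1$ further elements. Try all
choices of $C\cap T$ and of these elements.
\end{proof}

For $\rho\ge1$, call $M$ \emph{$\rho$-light} if the following holds. For every
minor $M'$ of positive rank, every basis $T$ of $M'$, and all positive costs,
$M'$ has a cocircuit $C$ with
\[
|C\cap T|\le2,\qquad c(C)\le\rho\,\frac{c(E(M'))}{r(M')}.
\]
Minors of a $\rho$-light matroid are $\rho$-light.

\section{Cheap Cocircuits}
\label{sec:light}

\begin{theorem}
\label{thm:light}
If $M^*$ is $\gamma$-sparse, then $M$ is $1036\gamma^5$-light.
\end{theorem}

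We first bound the number of long lines in a sparse matroid and then give the
sampling argument.

\subsection{Counting long lines}

\begin{lemma}
\label{lem:lines}
A simple $\gamma$-sparse matroid with $n$ elements has at most $8\gamma^3n$ long
lines.
\end{lemma}

\begin{proof}
For $n\ge1$ we show that some element lies on fewer than $8\gamma^3$ long lines.
Deleting that element and applying induction proves the lemma.

Suppose every element lies on at least $8\gamma^3$ long lines. Put each element
in a set $S$ independently with probability $p=1/(2\gamma)$. An element $e$ is
spanned by $S$ if $S$ contains two other elements of a line through $e$. Distinct
lines through $e$ share only $e$. Hence $e$ is not spanned with probability at
most
\[
(1-p^2)^{8\gamma^3}\le\exp(-2\gamma)<\frac1{2\gamma}.
\]
The set $S$ together with all elements that it does not span is a spanning set.
Its expected size is less than $n/\gamma$, which contradicts sparsity.
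\end{proof}

Now give the points of a matroid nonnegative integer weights. For a point $e$ on
a line $\Lambda$, let $\operatorname{loss}(e,\Lambda)$ be the total weight of the
points of $\Lambda$ other than $e$, minus the largest weight among those points.

\begin{lemma}
\label{lem:loss}
Let $X$ be an independent set of a $\gamma$-sparse matroid whose points have
total weight $W$. Then
\[
\sum_{e\in X}\ \sum_{\Lambda\ni e}\operatorname{loss}(e,\Lambda)\le64\gamma^4W.
\]
\end{lemma}

\begin{proof}
For $j\ge1$, let $P_j$ be the set of points of weight at least $j$. Writing
$(z)_+=\max\{z,0\}$, we have
\[
W=\sum_j|P_j|,\qquad
\operatorname{loss}(e,\Lambda)
=\sum_j\bigl(|(P_j\cap\Lambda)\setminus\{e\}|-1\bigr)_+.
\]
Fix $j$, and consider the pairs $(e,\Lambda)$ whose $j$th term is positive. Let
$X'\subseteq X$ be the set of elements in these pairs. It is independent and
spanned by $P_j$, so $|X'|\le|P_j|$.

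The simple restriction to the points $P_j\cup X'$ has at most $2|P_j|$ elements.
Distinct lines occurring in the pairs give distinct long lines of this
restriction, so there are at most $16\gamma^3|P_j|$ of them by
Lemma~\ref{lem:lines}. Each contains at most two elements of $X$ and, by
sparsity, at most $2\gamma$ points. The $j$th terms thus sum to at most
$64\gamma^4|P_j|$. Summing over $j$ finishes the proof.
\end{proof}

\subsection{The sampling argument}

\begin{proof}[Proof of Theorem~\ref{thm:light}]
The hypothesis passes to minors, so it suffices to treat $M$ itself, with
$r\ge1$. Fix a basis $T$. Put $N=M^*$ and $Y=E\setminus T$, so that $Y$ is a
basis of $N$. If $Y$ is empty, the cheapest element of $T$ is the required
cocircuit. Assume that $Y$ is nonempty.

Let $T'$ consist of the $n=\lceil r/2\rceil$ cheapest elements of $T$. Each costs
at most $2c(E)/r$. Let $\delta$ be the minimum of $c(C\cap Y)/c(Y)$ over all
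circuits $C\subseteq Y\cup T'$ of $N$ with $|C\cap T'|\le2$. The fundamental
circuits of the elements of $T'$ with respect to $Y$ are among these. We prove
\begin{equation}
\label{eq:delta}
\delta\le1032\gamma^5/r.
\end{equation}
A circuit attaining $\delta$ then costs at most $(1032\gamma^5+4)c(E)/r$, as
required.

\paragraph{Cells.}
For $Z\subseteq Y$, let $N_Z=N/(Y\setminus Z)$. This matroid has basis $Z$. The
\emph{cells} of $Z$ are the nonempty intersections of $T'$ with the points of
$N_Z$. There are at most $\gamma|Z|$ cells, and they cover all elements of $T'$
that are not loops of $N_Z$.

Put $x=\lceil n/(2\gamma)\rceil$. Draw $e_1,\ldots,e_x$ independently from $Y$,
with probabilities proportional to cost. Let $X=\{e_1,\ldots,e_x\}$ and
$X_i=\{e_j:j\ne i\}$. Since $N_{X_i}$ is a contraction of $N_X$, each cell $Q$ of
$X_i$ is a union of cells of $X$. Let $\lambda_i(Q)$ be $|Q|$ minus the size of
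the largest of these cells, and put
\[
\Sigma=\sum_{i=1}^x\ \sum_{Q\text{ a cell of }X_i}\lambda_i(Q).
\]

\paragraph{An upper bound.}
If $e_i\in X_i$, then $X_i=X$ and the $i$th term vanishes. The other indices give
distinct elements $e_i$, and for them $N_{X_i}=N_X/e_i$. The points of $N_X/e_i$
correspond to the lines of $N_X$ through $e_i$. Weight each point of $N_X$ by the
number of elements of $T'$ in it. Then $\lambda_i(Q)$ equals
$\operatorname{loss}(e_i,\Lambda)$ for the line $\Lambda$ corresponding to $Q$.
Lemma~\ref{lem:loss} gives
\begin{equation}
\label{eq:upper}
\Sigma\le64\gamma^4n.
\end{equation}

\paragraph{A lower bound.}
Condition on all samples except $e_i$. Let $b$ and $b'$ be distinct elements of a
cell $Q$ of $X_i$. Since they are parallel in $N_{X_i}$, there is a circuit $C$
of $N$ with
\[
\{b,b'\}\subseteq C\subseteq(Y\setminus X_i)\cup\{b,b'\}.
\]
It is the only circuit in the set on the right, because
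$(Y\setminus X_i)\cup\{b\}$ is independent. If $b$ and $b'$ are also parallel in
$N_X$, then $(Y\setminus X)\cup\{b,b'\}$ contains a circuit. This circuit must be
$C$, so $e_i\notin C$. Therefore $b$ and $b'$ lie in different cells of $X$ with
probability at least $\Pr[e_i\in C]\ge\delta$.

A separated pair has a member outside the largest cell of $X$ in $Q$. So at most
$2|Q|\lambda_i(Q)$ ordered pairs in $Q$ are separated, and the conditional
expectation of $\lambda_i(Q)$ is at least $\delta(|Q|-1)/2$.

The set $X_i$ has at most $\gamma(x-1)\le n/2$ cells. An element of $T'$ is a
loop of $N_{X_i}$ exactly when its fundamental circuit misses $X_i$. This has
probability at most $(1-\delta)^{x-1}$. Consequently,
\[
\mathbb E\,\Sigma\ \ge\ \frac{x\delta}{2}\Bigl(n-n(1-\delta)^{x-1}-\frac n2\Bigr)
\ \ge\ \frac{x\delta n}{4}-\frac n2.
\]
The last step uses $x\delta(1-\delta)^{x-1}\le1$, which holds because the left
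side is a binomial probability. Comparison with~\eqref{eq:upper} gives
$x\delta\le258\gamma^4$. Since $x\ge r/(4\gamma)$, this proves~\eqref{eq:delta}.
\end{proof}

\begin{corollary}
\label{cor:light}
If a minor-closed class omits some $U_{\ell-2,\ell}$ and some cographic matroid,
then for some constant $\rho$ all its members are $\rho$-light.
\end{corollary}

\begin{proof}
The class of duals omits $U_{2,\ell}$ and a graphic matroid. Apply
Theorems~\ref{thm:growth}(a) and~\ref{thm:light}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Corollary~\ref{cor:light} shows that (i) implies (ii). Assume (ii), and let all
cocircuits of $M\in\cM$ have at least $\rho k$ elements. For $r(A)<r$, applying
(ii) to $M/A$ with unit costs gives $\rho k\le\rho|E\setminus A|/(r-r(A))$.
Theorem~\ref{thm:edmonds} then gives $k$ disjoint bases, so (iii) holds.

Finally, there are connected cubic graphs of arbitrarily large girth. If such a
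graph has $n$ vertices, its cographic matroid has $3n/2$ elements and rank
$n/2+1$, so it does not have three disjoint bases. Its cocircuits are the cycles
of the graph. Hence (iii) fails whenever (i) fails.
\end{proof}

\section{The Interdiction Algorithms}
\label{sec:algorithms}

Throughout this section, $M$ is $\rho$-light and has positive rank.

\subsection{Deleting cheap cocircuits}

\begin{algorithm}[H]
\caption{Greedy cocircuit deletion}
\label{alg:greedy}
\textbf{Input:} A matroid $M$ of rank $r$ with positive costs.\\
\textbf{Output:} Disjoint sets $C_1,\ldots,C_r$ with
$d(C_1\cup\cdots\cup C_j)=j$ for every $j$.\\[3pt]
Set $M_1=M$. For $j=1,\ldots,r$:
\begin{enumerate}
\item Find a minimizer $A$ of~\eqref{eq:strength} for $M_j$, and any basis $T$ of
$M_j/A$.
\item Let $C_j$ be a cheapest cocircuit of $M_j/A$ among those meeting $T$ in at
most two elements.
\item Set $M_{j+1}=M_j\setminus C_j$.
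\end{enumerate}
\end{algorithm}

The algorithm does not need to know $\rho$. By Lemma~\ref{lem:list}, its running
time is a polynomial independent of $\rho$.

\begin{lemma}
\label{lem:greedy}
Suppose some set $R^\star$ has $c(R^\star)\le B$ and $d(R^\star)\ge k$. Then for
$1\le j\le k$,
\[
c(C_1\cup\cdots\cup C_j)\le\rho jB/k.
\]
\end{lemma}

\begin{proof}
Taking $A=E\setminus R^\star$ in~\eqref{eq:strength} shows that $\tau\le B/k$.
By lightness, $z=c(C_1)$ satisfies $z\le\rho\tau\le\rho B/k$. This settles $j=1$.
For $j\ge2$, we apply induction to $M_2$ and the set $R^\star\setminus C_1$.

Suppose first that some $e\in C_1$ is not in $R^\star$. The hyperplane
$E\setminus C_1$ does not span $e$, so
$r(E\setminus(R^\star\cup C_1))\le r(E\setminus R^\star)-1$. As $M_2$ has rank
$r-1$, the set $R^\star\setminus C_1$ still has rank drop at least $k$ in $M_2$.
The total cost is therefore at most $z+\rho(j-1)B/k\le\rho jB/k$.

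Otherwise $C_1\subseteq R^\star$. Then $R^\star\setminus C_1$ costs at most $B-z$
and has rank drop at least $k-1$ in $M_2$. The total cost is at most
\[
z+\rho(j-1)\frac{B-z}{k-1}.
\]
This expression is affine in $z$, so it suffices to check the ends of the
interval $[0,\rho B/k]$. At $z=0$, use $(j-1)/(k-1)\le j/k$. At $z=\rho B/k$, use
$B-z\le(k-1)B/k$, which holds because $\rho\ge1$.
\end{proof}

\subsection{Exact minimum cocircuits}

\begin{lemma}
\label{lem:exact}
Let $\mu$ be the minimum cost of a cocircuit of $M$. Given $\rho$ and
$\alpha\ge1$, all cocircuits of cost at most $\alpha\mu$ can be listed in
$m^{O(\alpha\rho)}$ time, up to a polynomial factor in the input size.
\end{lemma}

\begin{proof}
Compute the strength $\tau$ and a minimizer $A_0$. Lightness of $M/A_0$ gives
$\mu\le\rho\tau$. Replace each element $e$ by $u_e=\lceil mc_e/\tau\rceil$
parallel copies. For every $A\subseteq E$,
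\[
u(E\setminus A)\ge m\,c(E\setminus A)/\tau\ge m(r-r(A)).
\]
The condition of Theorem~\ref{thm:edmonds} need only be checked on sets that
contain all copies or no copy of each element. So the enlarged matroid has $m$
disjoint bases. They use at most $m$ copies of any element, and we can find them
in polynomial time after discarding the other copies. This gives bases
$T_1,\ldots,T_m$ of $M$, with each $e$ in at most $u_e$ of them.

If $C$ is a cocircuit of cost at most $\alpha\mu$, then
\[
\frac1m\sum_{i=1}^m|C\cap T_i|\le\frac{u(C)}m\le\frac{c(C)}\tau+1\le\alpha\rho+1.
\]
Apply Lemma~\ref{lem:list} to each $T_i$ with $j=\lfloor\alpha\rho\rfloor+1$. The
combined list contains every such $C$. Its cheapest member determines $\mu$, and
we discard the members that cost more than $\alpha\mu$.
\end{proof}

\subsection{Approximation guarantees}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
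Take $\rho$ from Corollary~\ref{cor:light}. Matroids of rank zero are trivial.

\paragraph{Rank reduction.}
Return $C_1\cup\cdots\cup C_k$. Lemma~\ref{lem:greedy} with $j=k$ gives the
ratio $\rho$.

\paragraph{Rank interdiction.}
Compute a minimum cocircuit by Lemma~\ref{lem:exact}. If it costs more than $B$,
the optimum is zero. Otherwise return the better of this cocircuit and the
longest affordable union $C_1\cup\cdots\cup C_j$. By Lemma~\ref{lem:greedy}, the
returned value satisfies $\ALG\ge\max\{1,\lfloor\OPT/\rho\rfloor\}$. Thus
$\OPT<\rho(\ALG+1)\le2\rho\ALG$.

\paragraph{Basis interdiction.}
If a minimum cocircuit is affordable, return it, since its value is infinite.
Otherwise all feasible deletions have finite value. For each positive input
weight $a$, let $E_a=\{e:w_e<a\}$, and let $R_a$ be the output of the rank
interdiction algorithm on $M|E_a$ with budget $B$. Return the set $R_a$ with the
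largest value of $F$.

Every basis disjoint from a set $R$ has at least $r-r(E_a\setminus R)$ elements
of weight at least $a$. A minimum-weight basis has exactly this many, by the
greedy algorithm. Let $R^\star$ be optimal, and let $x_1\ge\cdots\ge x_r$ be the
weights of a minimum basis disjoint from it. For $a=x_j>0$,
\[
r-r(E_a\setminus R_a)\ \ge\ r-r(E_a)+\frac{r(E_a)-r(E_a\setminus R^\star)}{2\rho}
\ \ge\ \frac{r-r(E_a\setminus R^\star)}{2\rho}\ \ge\ \frac j{2\rho}.
\]
Hence $jx_j\le2\rho\ALG$ for all $j$. Dividing by $j$ and summing gives
$\OPT\le2\rho(1+\ln r)\ALG$. Moreover, if $j$ is the last index with $x_j=a$, the
basis elements of weight $a$ contribute at most $jx_j$. Summing over the positive
weights gives $\OPT\le2\rho L\ALG$.
\end{proof}

\section{Hardness and the Minimum-Distance Consequence}
\label{sec:consequences}

\subsection{Conditional hardness}

For an edge set $R$ of a graph $H$, let $\nu(R)$ be the number of edges of $R$
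outside a maximal forest of $R$. The dual rank formula shows that $d(R)=\nu(R)$
in the cographic matroid $M^*(H)$. Appendix~\ref{app:hardness} states the
small-set expansion problem and proves the following gap.

\begin{proposition}
\label{prop:gap}
Assume SSEH and fix an integer $K\ge2$. There is an NP-hard promise problem and a
randomized polynomial-time map from its instances to pairs $(H,\sigma)$, where
$H$ is a graph and $\sigma$ a positive integer, such that with probability at
least $2/3$:
\begin{itemize}
\item for a YES instance, some set $R$ of $2\sigma$ edges has $\nu(R)\ge\sigma$;
\item for a NO instance, every set $R$ of at most $K\sigma$ edges has
$\nu(R)<\sigma/K$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Suppose there is an $\alpha$-approximation. Choose $K>2\alpha$, and use $M^*(H)$
with unit costs. On a YES instance, rank interdiction with $B=2\sigma$ returns a
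set of rank drop at least $\sigma/\alpha$. Rank reduction with $k=\sigma$ returns
a set of at most $2\alpha\sigma$ edges. In both cases the output has
$|R|\le K\sigma$ and $\nu(R)\ge\sigma/K$, which is impossible on a NO instance.
This would give $\mathsf{NP}\subseteq\mathsf{BPP}$.

For basis interdiction, give every element weight zero, and add a parallel copy
of weight one and cost $B+1$. The matroid remains cographic, since this operation
subdivides each edge of $H$. No copy is affordable, and $F(R)=d(R)$ for every
feasible $R$. The hardness of rank interdiction therefore transfers.
\end{proof}

\subsection{Girth and minimum distance}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
The class of duals satisfies Corollary~\ref{cor:light}. Apply
Lemma~\ref{lem:exact} to the dual of the input matroid.
\end{proof}

Both algorithms of Section~\ref{sec:algorithms} remain valid when $\rho$ depends
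on the rank. This gives a weaker conclusion for every proper class, including
those on the hard side of the dichotomy.

\begin{corollary}
\label{cor:quadratic}
Let $q$ be a power of a prime $p$. Let $\cM$ be a minor-closed class of
$\GF(q)$-representable matroids that omits some $\GF(p)$-representable matroid.
On $\cM$, rank reduction has a polynomial-time $O(\sqrt r)$-approximation, and a
minimum cocircuit can be found in $m^{O(\sqrt r)}$ time, up to a polynomial
factor in the input size.
\end{corollary}

Appendix~\ref{app:quadratic} gives the proof.

\section{Conclusion}

Over a fixed finite field, and under the stated complexity assumptions, rank
interdiction and rank reduction have constant-factor approximations on exactly
those minor-closed classes that omit a cographic matroid. The same is true of
basis interdiction with boundedly many weights.

We have not determined whether the tractable classes allow a constant factor for
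unrestricted weights. The rounding for graphs in~\cite{LS17,LWWY26} uses the
nesting of components across weight thresholds, and we know no substitute for it
in general. It would also be interesting to decide whether $\rho$ can be replaced
by $2+\epsilon$ in every tractable class.

\appendix
\section{The Cographic Gap: Proof of Proposition~\ref{prop:gap}}
\label{app:hardness}

\subsection{The source problem and the construction}

We use SSEH~\cite{RS10} in the normalization of~\cite{LWWY26}. For every rational
$\eta\in(0,1/2)$, there is a constant $\delta\in(0,1/2]$ for which the following
problem is NP-hard. We are given a symmetric nonnegative rational matrix
$A=(a_{uv})$, indexed by a set $U$, with all row sums equal to one. The number
$s=\delta|U|$ is an integer. Write $a(X)=\sum_{u,v\in X}a_{uv}$. In a YES
instance, some set $X$ of size $s$ has $a(X)\ge(1-\eta)s$. In a NO instance,
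every set $X$ of size $s$ has $a(X)\le\eta s$. We may assume $s\ge2$, since
smaller instances can be solved by enumeration.

We choose the constants in the following order. Put $\eta=2^{-20K^2}/(800K^3)$,
and take $\delta$ from the hypothesis. By the entropy bound for binomial sums,
there is an integer $h\ge3$ such that
\begin{equation}
\label{eq:roots}
\sum_{j\le K\delta n/h}\binom nj\le2^{\delta n}\qquad\text{for all }n.
\end{equation}
Finally, put $t=\lceil40K\cdot8^h/\delta\rceil$.

The graph $H$ has $t$ copies of each $u\in U$, so it has $n=t|U|$ vertices. Join
each pair of distinct vertices independently with probability $8a_{uv}/t$, where
the two vertices are copies of $u$ and $v$. The edge probabilities at each vertex
sum to at most $8$. Set $\sigma=ts=\delta n$.

\subsection{Completeness}

Let $X$ witness a YES instance, and consider the $\sigma$ copies of its elements.
Since $\eta\le1/8$ and $t\ge8$, the expected number of edges among them is at
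least
\[
4\bigl(t\,a(X)-s\bigr)\ge4(1-\eta-1/t)\sigma\ge3\sigma.
\]
The variance is at most the mean. By Chebyshev's inequality, there are at least
$2\sigma$ such edges except with probability $3/\sigma<1/10$. Any $2\sigma$ of
them form a set $R$ with $\nu(R)\ge\sigma$.

\subsection{Soundness}

Now consider a NO instance.

\paragraph{Small vertex sets have few expected edges.}
Let $Z$ be a fixed set of at most $2K\sigma$ vertices of $H$, and let $f_u$ be
the fraction of the copies of $u$ in $Z$. The vector $f/(6K)$ has entries in
$[0,1]$ and sum at most $s/3\le\lfloor s/2\rfloor$. It is therefore a convex
combination of indicator vectors of sets of size at most $\lfloor s/2\rfloor$.
Any two such sets $X,X'$ lie in a common set of size $s$, so
$\mathbf1_X^{\mathsf T}A\mathbf1_{X'}\le\eta s$. It follows that
$f^{\mathsf T}Af\le36K^2\eta s$. The sum of the edge probabilities inside $Z$ is
thus at most
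\begin{equation}
\label{eq:inside}
4t\,f^{\mathsf T}Af\le144K^2\eta\sigma.
\end{equation}

\paragraph{There are few short cycles.}
The expected number of cycles of length $j$ is at most
$8^j\operatorname{tr}(A^j)\le8^j|U|$. Summing over $j\le h$ gives at most
$2\cdot8^h|U|$. By Markov's inequality and the choice of $t$, with probability at
least $9/10$ the graph $H$ has fewer than $\sigma/(2K)$ cycles of length at
most $h$.

\paragraph{There are few forests with large components.}
Call a forest in the complete graph on $V(H)$ \emph{relevant} if it has no
isolated vertex, at most $K\sigma$ edges, and at most $K\sigma/h$ components. It
has at most $2K\sigma$ vertices. We describe it by its set of roots, an ordered
rooted forest giving its shape, and the images of the nonroot vertices.

By~\eqref{eq:roots} there are at most $2^\sigma$ root sets, which we list in a
fixed order. There are at most $4^v$ ordered forests on $v$ vertices, and hence
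at most $2\cdot16^{K\sigma}$ shapes. For fixed roots and shape, sum the
probability of the forest over the images of its nonroot vertices, from the
leaves upward. Each edge contributes a factor of at most $8$. The expected number
of relevant forests contained in $H$ is therefore at most
\[
2^{\sigma+1}\,16^{K\sigma}\,8^{K\sigma}\le2^{9K\sigma}.
\]

Condition on a particular relevant forest being present. All other pairs remain
independent. Put $j=\lceil\sigma/(2K)\rceil$. By~\eqref{eq:inside}, the
probability that $H$ has at least $j$ further edges on the vertex set of this
forest is at most
\[
\frac{(144K^2\eta\sigma)^j}{j!}\le(288\,\mathrm e\,K^3\eta)^j
\le2^{-20K^2j}\le2^{-10K\sigma}.
\]
So with probability at least $1-2^{-K\sigma}$, no relevant forest of $H$ has this
many further edges.

\paragraph{Combining the estimates.}
The last two events hold together with probability greater than $2/3$. Assume
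that they do, and let $|R|\le K\sigma$. The quantity $\nu(R)$ is additive over
the components of $R$. Components with at most $h$ vertices contribute less than
$\sigma/(2K)$, because their fundamental cycles are distinct cycles of length at
most $h$. Each other component has at least $h$ edges, so their spanning trees
form a relevant forest. These components also contribute less than $\sigma/(2K)$.
Hence $\nu(R)<\sigma/K$. \qed

\section{Proper Classes: Proof of Corollary~\ref{cor:quadratic}}
\label{app:quadratic}

We use the following case of Haussler's packing lemma~\cite{Hau95,Mat99}. Suppose
a set system has $O(x^2)$ distinct traces on every set of $x$ points. Then any
subfamily whose members pairwise differ on at least a $\delta$ fraction of the
points has size $O(\delta^{-2})$. By replicating points, the same holds for any
rational probability measure.

A projective plane over a finite field is representable only in the
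characteristic of that field. Hence the class of duals of $\cM$ satisfies
Theorem~\ref{thm:growth}(b). Let $M\in\cM$ have rank $r\ge3$ and a basis $T$, and
assume that $Y=E\setminus T$ is nonempty. Represent $M$ by $[\,I\mid D\,]$, with
rows indexed by $T$ and the columns of $D$ indexed by $Y$. For $Z\subseteq Y$,
the rows of $D$ restricted to $Z$ represent the elements of $T$ in
$M^*/(Y\setminus Z)$. So at most $1+(q-1)\gamma|Z|^2$ of these restrictions are
distinct.

Encode row $b$ as the set $\{(e,D_{be}):e\in Y\}\subseteq Y\times\GF(q)$, and
give $(e,a)$ measure $c_e/(q\,c(Y))$. This system has $O(x^2)$ traces on $x$
points. By the packing lemma, two of the $\lceil r/2\rceil$ cheapest elements of
$T$ have rows that differ on a subset of $Y$ of cost $O(c(Y)/\sqrt r)$. The
support of the difference of their rows in $[\,I\mid D\,]$ contains a cocircuit.
It meets $T$ in at most two elements and costs $O(c(E)/\sqrt r)$.

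If $r\le2$ or $Y$ is empty, the cheapest fundamental cocircuit satisfies the same
bound. The argument applies to every minor, so each rank-$r$ member of $\cM$ is
$O(\sqrt r)$-light. Lemmas~\ref{lem:greedy} and~\ref{lem:exact} complete the
proof. \qed

\end{document}
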